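# A short proof of Lévy's characterization of Brownian motion on disconnected sets

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bhamidi, Evans, Peled and Ralph proved that a closed subset of the line that is unbounded in both directions carries, for each starting point, exactly one martingale law whose paths skip no states and whose predictable quadratic variation at time $t$ is $t$. They also showed that this process is a reversible Feller-Dynkin process, and they identified its generator. Their uniqueness proof depends on the Chacon–Jamison–Walsh theory of processes with the same hitting distributions.

We give a short proof of the whole result in which that theory is replaced by the fact that a convex function lies above its tangent lines. The Markov property, the Feller-Dynkin property, the generator and reversibility then all follow from a single resolvent equation.

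## 1. Introduction

Let $\mathbb T\subseteq\mathbb R$ be closed, with $\inf\mathbb T=-\infty$ and $\sup\mathbb T=+\infty$. Following Bhamidi, Evans, Peled and Ralph [3], call a càdlàg $\mathbb T$-valued process $\zeta$ a *Brownian motion on $\mathbb T$* if, for some filtration $(\mathcal F_t)_{t\ge0}$:

(I') almost surely, whenever $r<t$, each point of $\mathbb T$ strictly between $\zeta_r$ and $\zeta_t$ is visited during $(r,t)$;

(II) $(\zeta_t)_{t\ge0}$ is a martingale;

(III) $(\zeta_t^2-t)_{t\ge0}$ is a martingale.

When $\mathbb T=\mathbb R$, these are the hypotheses of Lévy's characterization of Brownian motion. The main theorem of [3] (Propositions 2.1 and 2.2 and Lemma 2.1 there) says that such a process exists for every starting point, is unique in distribution, and is a reversible Feller-Dynkin process with an explicit generator. Our purpose is to prove this theorem more simply. We do not revisit the computations that [3] goes on to make for the set $\{\pm q^k:k\in\mathbb Z\}\cup\{0\}$.

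The hard part is uniqueness, since $\zeta$ is not assumed to be Markov. The proof in [3] first shows that the holding times of $\zeta$ are exponential. It then enlarges the state space to remove the holding points, matches the hitting distributions of all Borel sets, and applies Walsh's extension [11] of the Chacon–Jamison theorem. This produces a time change, which is finally shown to be trivial.

None of these steps is needed. Let $\mathcal G$ be the proposed generator. If $\mathcal Gf\ge c$ near a point, then $f(x)-cx^2$, interpolated linearly across the gaps of $\mathbb T$, is convex near that point. By (I'), the process can be stopped without overshooting the interval of convexity. Conditions (II) and (III) then say that $f(\zeta_t)-ct$ is a submartingale up to that time. Adding these inequalities along the path shows that $\zeta$ solves the martingale problem for $\mathcal G$, and it only remains to solve the equation $\lambda f-\mathcal Gf=g$. The argument is the same at isolated points as at accumulation points.

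For existence we use the same time change of standard Brownian motion as [3], but we check (II) and (III) directly, by writing the speed measure as half the second derivative of the interpolated function $x^2$. We need not know beforehand that the time change is a Markov or Feller-Dynkin process. The textbook results that we use are collected in Section 3.

Several of the ideas have a history. Stopping a path and comparing a function with a quadratic is in the spirit of Doob's proof of Lévy's theorem [5]. Arbib [1] gave hitting and martingale characterizations of one-dimensional diffusions with continuous paths, and Denzel [4] announced an extension of the hitting characterization to right-continuous processes. Bass [2] studied speed measures of continuous local martingales that are not assumed to be Markov. Time changes of the kind used here go back to Itô and McKean, and their martingale properties are investigated in [6]. Li [9] showed that the regular skip-free Hunt processes on natural scale, without killing inside, are such time changes, and he described their Dirichlet forms; there the strong Markov property is a hypothesis. Our solution of the resolvent equation is the usual one from the theory of Dirichlet forms [8]. The passage from a martingale problem to uniqueness is the standard argument of Stroock and Varadhan (see [7], Section 4.4). We write out both in full.

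## 2. Brownian motion on a closed set unbounded in both directions

A *gap* is a connected component $(a,b)$ of $\mathbb R\setminus\mathbb T$. Every gap is bounded. Put

$$Q(x):=x^2+\sum_{\text{gaps }(a,b)}(x-a)(b-x)\mathbf 1_{(a,b)}(x),\qquad x\in\mathbb R.$$

Thus $Q(x)=x^2$ on $\mathbb T$, and $Q$ is affine on each gap. The series converges locally uniformly, so $Q$ is continuous and may be differentiated term by term in the sense of distributions. Writing $m$ for Lebesgue measure, we get

$$Q''=2\mu,\qquad\text{where}\qquad \mu:=\mathbf 1_{\mathbb T}\cdot m+\sum_{\text{gaps }(a,b)}\frac{b-a}{2}\,(\delta_a+\delta_b).\tag{2.1}$$

In particular, $Q$ is convex. The Radon measure $\mu$ is the one that appears in [3].

For $x\in\mathbb T$ and $\delta>0$, set

$$y_{x,\delta}:=\sup\{a\in\mathbb T:a<x-\delta\},\qquad z_{x,\delta}:=\inf\{a\in\mathbb T:a>x+\delta\}.$$

The interval $I_{x,\delta}:=[y_{x,\delta},z_{x,\delta}]$ has its endpoints in $\mathbb T$. Its interior contains $x$, and every point of $\mathbb T$ in its interior is within distance $\delta$ of $x$. Denote second divided differences by

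$$f[y,x,z]:=\frac1{z-y}\left(\frac{f(z)-f(x)}{z-x}-\frac{f(x)-f(y)}{x-y}\right),\qquad y<x<z,$$

and put

$$\mathcal Gf(x):=\lim_{\delta\downarrow0}f[y_{x,\delta},x,z_{x,\delta}].\tag{2.2}$$

Let $C_0(\mathbb T)$ be the space of continuous functions on $\mathbb T$ that vanish at infinity, with the supremum norm, and let $C_c(\mathbb T)$ be the subspace of functions with compact support. As in [3], $\mathrm{Dom}(\mathcal G)$ is the set of all $f\in C_0(\mathbb T)$ such that the limit (2.2) exists at each $x\in\mathbb T$ and $\mathcal Gf\in C_0(\mathbb T)$.

**Theorem 2.1** (Bhamidi, Evans, Peled and Ralph)**.** *For each $x\in\mathbb T$ there is a Brownian motion on $\mathbb T$ started at $x$, and it is unique in distribution. It is a Feller-Dynkin Markov process with generator $(\mathcal G,\mathrm{Dom}(\mathcal G))$. The measure $\mu$ is reversible, and hence stationary, for this process.*

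The theorem is the combination of Propositions 2.1, 2.3 and 2.4 below.

### 2.1. *Existence*

Let $B$ be a standard Brownian motion started at $x\in\mathbb T$, with its usual filtration $(\mathcal B_u)$ and jointly continuous local times $\ell^a_u$. Set

$$A_u:=\int\ell_u^a\,\mu(da),\qquad \theta_t:=\inf\{u:A_u>t\},\qquad \xi_t:=B_{\theta_t}.$$

**Proposition 2.1.** *The process $\xi$ is a Brownian motion on $\mathbb T$ started at $x$, for the filtration $(\mathcal B_{\theta_t})_{t\ge0}$.*

*Proof.* The process $A$ is continuous and non-decreasing, and it is constant while $B$ stays in a gap. Hence $A_{\theta_t}=t$ and $B_{\theta_t}\in\mathbb T$ whenever $\theta_t<\infty$. By (2.1) and the Itô–Tanaka formula,

$$M_u:=Q(B_u)-A_u=x^2+\int_0^uQ'_-(B_v)\,dB_v .$$

Let $U_n$ be the exit time of $B$ from the interior of $I_{x,n}$. Then $U_n\uparrow\infty$ and $\mathbb E[U_n]<\infty$, and $M$ stopped at $U_n$ is an $L^2$-bounded martingale. Because $B_{\theta_t\wedge U_n}\in\mathbb T$, optional stopping shows that

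$$B_{\theta_t\wedge U_n}^2-A_{\theta_t\wedge U_n}=M_{\theta_t\wedge U_n},\qquad t\ge0,\tag{2.3}$$

is a martingale with mean $x^2$. Therefore

$$\mathbb E[\theta_t\wedge U_n]=\mathbb E[B^2_{\theta_t\wedge U_n}]-x^2=\mathbb E[A_{\theta_t\wedge U_n}]\le t,$$

and so $\mathbb E[\theta_t]\le t$. In particular, almost surely $\theta_0=0$ and every $\theta_t$ is finite. Thus $\xi$ is a càdlàg $\mathbb T$-valued process with $\xi_0=x$.

Since $\mathbb E[\theta_t]<\infty$, the martingale $B$ stopped at $\theta_t$ is $L^2$-bounded, and optional stopping gives (II). Moreover, (2.3) is dominated by $t+\sup_{u\le\theta_t}B_u^2$, which is integrable by Doob's inequality. Letting $n\to\infty$ in (2.3) gives (III).

It remains to check (I'). Let $D$ be a countable dense subset of $\mathbb T$ that contains the endpoints of all gaps. Let $\tau$ be the first visit of $B$ to a given $y\in D$ after a given rational time. We have seen that $\theta_0=0$ for every starting point in $\mathbb T$. By the strong Markov property of $B$, it follows that $A_u>A_\tau$ for all $u>\tau$, and hence $\xi_{A_\tau}=B_\tau=y$. Almost surely this holds for all of these countably many $\tau$.

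Now let $r<t$, and let $y\in\mathbb T$ lie strictly between $\xi_r$ and $\xi_t$. If $y\in D$, then the first visit of $B$ to $y$ after $\theta_r$ is one of the times $\tau$, and it lies in $(\theta_r,\theta_t)$. So $\xi_s=y$ for $s=A_\tau\in[r,t]$. If $y\notin D$, choose $y_n\in D$ strictly between $y$ and $\xi_t$ and converging strictly monotonically to $y$. Repeated use of the first case gives times $t>s_1>s_2>\dots>r$ with $\xi_{s_n}=y_n$. By right-continuity, $\xi_s=y$ for $s=\lim s_n$. In both cases $s\in(r,t)$, because $y$ differs from $\xi_r$ and $\xi_t$. $\square$

### 2.2. *The resolvent equation*

The following observation serves both to identify the generator and to prove uniqueness.

**Lemma 2.1.** *Suppose that $f:\mathbb R\to\mathbb R$ and $w:\mathbb T\to\mathbb R$ are continuous and that $f''=2w\mu$. Let $x\in\mathbb T$.*

(i) *If $w\ge c$ on $\mathbb T\cap[x-\delta,x+\delta]$, then $f-cQ$ is convex on $I_{x,\delta}$.*

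(ii) *The limit (2.2) exists and equals $w(x)$.*

*Proof.* The measure $(f-cQ)''=2(w-c)\mu$ is non-negative on the interior of $I_{x,\delta}$, which proves (i). A convex function has non-negative second divided differences, and those of $Q$ at points of $\mathbb T$ equal $1$. So (i), applied to $f$ and to $-f$, shows that $f[y_{x,\delta},x,z_{x,\delta}]$ lies between the minimum and the maximum of $w$ on $\mathbb T\cap[x-\delta,x+\delta]$. This gives (ii). $\square$

**Proposition 2.2.** *For each $\lambda>0$, the map $\lambda-\mathcal G:\mathrm{Dom}(\mathcal G)\to C_0(\mathbb T)$ is a bijection. Its inverse $R_\lambda$ has norm at most $1/\lambda$ and satisfies*

$$\int h\,R_\lambda g\,d\mu=\int g\,R_\lambda h\,d\mu,\qquad g,h\in C_c(\mathbb T).\tag{2.4}$$

*Every $f\in\mathrm{Dom}(\mathcal G)$ has a continuous extension to $\mathbb R$ such that $f''=2(\mathcal Gf)\mu$.*

*Proof.* Let $f\in\mathrm{Dom}(\mathcal G)$. After a change of sign if necessary, $f(x)=\|f\|$ for some $x\in\mathbb T$, and then $\mathcal Gf(x)\le0$ by (2.2). Hence

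$$\lambda\|f\|\le\|\lambda f-\mathcal Gf\|.\tag{2.5}$$

This gives injectivity and the bound on the inverse.

Let $\mathcal H$ be the space of locally absolutely continuous functions $f$ on $\mathbb R$ with $f'\in L^2(m)$ and $f\in L^2(\mu)$. Give it the inner product

$$\langle f,v\rangle:=\frac12\int f'v'\,dm+\lambda\int fv\,d\mu .$$

This space is complete. Indeed, a Cauchy sequence converges in $L^2(\mu)$ and its derivatives converge in $L^2(m)$. A subsequence therefore converges at some point, and hence locally uniformly. Its limit is the required limit in $\mathcal H$.

Let $g\in C_c(\mathbb T)$. The Riesz representation theorem provides $f_g\in\mathcal H$ with $\langle f_g,v\rangle=\int gv\,d\mu$ for all $v\in\mathcal H$. Taking $v$ smooth with compact support, we see that $f=f_g$ solves

$$f''=2(\lambda f-g)\mu.\tag{2.6}$$

In particular, $f$ is affine on each gap $(a,b)$, so that $\int_a^bf^2\,dm\le\frac{b-a}2(f(a)^2+f(b)^2)$. By (2.1), $\int f^2\,dm\le\int f^2\,d\mu<\infty$. As $f$ and $f'$ both belong to $L^2(m)$, the function $f$ vanishes at infinity. Lemma 2.1(ii) now shows that its restriction to $\mathbb T$ belongs to $\mathrm{Dom}(\mathcal G)$ and satisfies $\lambda f-\mathcal Gf=g$. Both sides of (2.4) equal $\langle f_g,f_h\rangle$.

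For a general $g\in C_0(\mathbb T)$, take $g_n\in C_c(\mathbb T)$ converging uniformly to $g$. By (2.5), the functions $f_{g_n}$ converge uniformly on $\mathbb T$. Being affine on the gaps, they converge uniformly on $\mathbb R$. The limit $f$ vanishes at infinity and satisfies (2.6), so again $f\in\mathrm{Dom}(\mathcal G)$ and $\lambda f-\mathcal Gf=g$. This proves surjectivity. By injectivity, every element of $\mathrm{Dom}(\mathcal G)$ arises in this way, which proves the last assertion. $\square$

### 2.3. *Uniqueness*

In this subsection $\zeta$ is an arbitrary Brownian motion on $\mathbb T$. A càdlàg martingale remains a martingale when the filtration is completed and made right-continuous, so we assume that $(\mathcal F_t)$ satisfies the usual conditions.

**Lemma 2.2.** *For every $f\in\mathrm{Dom}(\mathcal G)$, the process*

$$N_t:=f(\zeta_t)-\int_0^t\mathcal Gf(\zeta_r)\,dr$$

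*is a martingale.*

*Proof.* Put $w:=\mathcal Gf$, and extend $f$ to $\mathbb R$ so that $f''=2w\mu$. Fix $s<t$ and $\varepsilon>0$. Since $w\in C_0(\mathbb T)$, there is $\delta>0$ such that $|w(x)-w(y)|\le\varepsilon$ whenever $|x-y|\le\delta$. Define stopping times by

$$S_0:=s,\qquad S_{k+1}:=t\wedge\inf\{r>S_k:|\zeta_r-\zeta_{S_k}|>\delta\}.$$

The paths are càdlàg, so almost surely $S_k=t$ for all large $k$.

Fix $k$, and write $X:=\zeta_{S_k}$, $Y:=\zeta_{S_{k+1}}$ and $c:=w(X)-\varepsilon$. Then $Y\in I_{X,\delta}$. Otherwise some point of $\mathbb T$ at distance greater than $\delta$ from $X$ would lie strictly between $X$ and $Y$. By (I') it would be visited during $(S_k,S_{k+1})$, contrary to the definition of $S_{k+1}$.

By Lemma 2.1(i), the function $f-cQ$ is convex on $I_{X,\delta}$, so it lies above its right tangent line at the interior point $X$. Since $X,Y\in\mathbb T$, this says that

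$$f(Y)-f(X)-c\,(Y^2-X^2)\ \ge\ K\,(Y-X),\qquad K:=f'_+(X)-c\,Q'_+(X).$$

Here $c$ and $K$ are $\mathcal F_{S_k}$-measurable, $c$ is bounded and $K$ is finite. Take conditional expectations on each of the events $\{|K|\le n\}$, and apply optional stopping to (II) and (III). The result is

$$\mathbb E[f(Y)-f(X)\mid\mathcal F_{S_k}]\ \ge\ c\,\mathbb E[S_{k+1}-S_k\mid\mathcal F_{S_k}].$$

For $S_k\le r<S_{k+1}$ we have $w(\zeta_r)\le c+2\varepsilon$. Consequently,

$$\mathbb E[N_{S_{k+1}}-N_{S_k}\mid\mathcal F_{S_k}]\ \ge\ -2\varepsilon\,\mathbb E[S_{k+1}-S_k\mid\mathcal F_{S_k}].$$

Condition on $\mathcal F_s$ and sum over $k$. As $N$ is bounded on $[0,t]$, we obtain $\mathbb E[N_t-N_s\mid\mathcal F_s]\ge-2\varepsilon(t-s)$. Since $\varepsilon$ is arbitrary, $N$ is a submartingale. The same argument applied to $-f$ shows that it is a supermartingale. $\square$

Write $\mathbb E^x$ for expectation when the process $\xi$ of Proposition 2.1 is started at $x$.

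**Proposition 2.3.** *The operators $P_tg(x):=\mathbb E^x[g(\xi_t)]$ form a strongly continuous semigroup on $C_0(\mathbb T)$ with generator $(\mathcal G,\mathrm{Dom}(\mathcal G))$. Every Brownian motion $\zeta$ on $\mathbb T$ satisfies*

$$\mathbb E[g(\zeta_{s+t})\mid\mathcal F_s]=P_tg(\zeta_s),\qquad s,t\ge0,\quad g\in C_0(\mathbb T).\tag{2.7}$$

*Thus $\zeta$ is a Feller-Dynkin Markov process, and if $\zeta_0=x$ then $\zeta$ has the distribution of $\xi$ started at $x$.*

*Proof.* Let $Z$ be bounded and $\mathcal F_s$-measurable, and let $f=R_\lambda g$. By Lemma 2.2, $\mathbb E[Z(N_{s+t}-N_s)]=0$ for all $t\ge0$. Integrating against $\lambda e^{-\lambda t}\,dt$ and using $\lambda f-\mathcal Gf=g$ gives

$$\int_0^\infty e^{-\lambda t}\,\mathbb E[Z\,g(\zeta_{s+t})]\,dt=\mathbb E[Z\,R_\lambda g(\zeta_s)].\tag{2.8}$$

In particular, $R_\lambda g(x)=\int_0^\infty e^{-\lambda t}\,\mathbb E^x[g(\xi_t)]\,dt$. Given $\varepsilon>0$, there is a constant $C$ such that $|g(y)-g(x)|\le\varepsilon+C(y-x)^2$ for all $x,y\in\mathbb T$. Since $\mathbb E^x[(\xi_t-x)^2]=t$, it follows that

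$$\|\lambda R_\lambda g-g\|\le\varepsilon+C/\lambda.$$

Hence $\mathrm{Dom}(\mathcal G)$ is dense in $C_0(\mathbb T)$.

By Proposition 2.2 and the Hille–Yosida theorem, $(\mathcal G,\mathrm{Dom}(\mathcal G))$ is the generator of a strongly continuous contraction semigroup $(\tilde P_t)$ on $C_0(\mathbb T)$ with Laplace transform $R_\lambda$. So (2.8) says that the bounded right-continuous functions

$$t\mapsto\mathbb E[Z\,g(\zeta_{s+t})]\qquad\text{and}\qquad t\mapsto\mathbb E[Z\,\tilde P_tg(\zeta_s)]$$

have the same Laplace transform. They are therefore equal. Taking $\zeta=\xi$, $s=0$ and $Z=1$ shows that $\tilde P_t=P_t$, and the general case is then (2.7). Finally, (2.7) and the starting point determine the finite-dimensional distributions of $\zeta$. $\square$

### 2.4. *Reversibility*

**Proposition 2.4.** *For all $t\ge0$ and all non-negative Borel functions $g$ and $h$ on $\mathbb T$,*

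$$\int h\,P_tg\,d\mu=\int g\,P_th\,d\mu .$$

*In particular, $\mu$ is stationary.*

*Proof.* For $g,h\in C_c(\mathbb T)$, the two sides are bounded continuous functions of $t$. By (2.4) they have the same Laplace transform, so they coincide. Hence the Radon measure $\mu(dx)P_t(x,dy)$ on $\mathbb T\times\mathbb T$ is symmetric, which is the assertion. Stationarity is the case $h=1$. $\square$

This completes the proof of Theorem 2.1.

## 3. Background on the standard results used

Besides optional stopping, Doob's $L^2$ inequality, the strong Markov property of standard Brownian motion, the Riesz representation theorem for Hilbert spaces and the uniqueness of Laplace transforms, we used the following three facts.

*Convexity.* A continuous function on $[y,z]$ whose distributional second derivative on $(y,z)$ is a non-negative measure is convex on $[y,z]$.

*The Itô–Tanaka formula* ([10], Section VI.1). Let $B$ be a standard Brownian motion with jointly continuous local times $\ell^a_u$, normalized as occupation densities. The function $u\mapsto\ell^a_u$ increases only when $B_u=a$, and for every convex $F:\mathbb R\to\mathbb R$,

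$$F(B_u)=F(B_0)+\int_0^uF'_-(B_v)\,dB_v+\frac12\int\ell^a_u\,F''(da).$$

*The Hille–Yosida theorem* ([7], Section 1.2). Let $\mathcal G$ be a densely defined linear operator on a Banach space. Suppose that, for every $\lambda>0$, the operator $\lambda-\mathcal G$ maps its domain bijectively onto the space and has an inverse $R_\lambda$ of norm at most $1/\lambda$. Then $\mathcal G$ is the generator of a strongly continuous contraction semigroup $(\tilde P_t)$, and $R_\lambda g=\int_0^\infty e^{-\lambda t}\tilde P_tg\,dt$ for every $g$.
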